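\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Lax matrices for integrable systems outside Haantjes geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsiganov's two families of superintegrable systems in Euclidean space have one quartic integral each and reduce by rotations to at most three degrees of freedom. We obtain both from one Lax matrix and extend both to multi-parameter integrable families with arbitrarily many quartic integrals in a complete commuting set. The first extension contains, in every dimension $n\ge3$, systems without linear integrals. The second retains a Runge--Lenz vector. We prove that none of these systems, including the original ones, separates in orthogonal coordinates.
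\end{abstract}

\section{Introduction}
Consider a natural Hamiltonian on $T^*\mathbb R^n$,
\[
H=p_1^2+\dots+p_n^2+V(q).
\]
We call it integrable if it has $n$ functionally independent integrals in involution, all polynomial in the momenta. By Benenti's criterion \cite{ben}, its Hamilton--Jacobi equation separates in orthogonal coordinates exactly when some Killing tensor $K$ with simple eigenvalues and zero Haantjes torsion satisfies $d(KdV)=0$.

Tsiganov \cite{ts15,ts21} solved this equation for Killing tensors with non-zero torsion and obtained two families,
\begin{align}
V&=16z^4+12z^2(|x|^2+y^2)+|x|^4+6|x|^2y^2+y^4,&& x\in\mathbb R^{n-2},\ y,z\in\mathbb R,\label{old1}\\
V&=\frac{|\eta|^2+4|z|^2}{|\eta|^6},&&\eta\in\mathbb R^l,\ z\in\mathbb R^k.\label{old2}
\end{align}
Each has $n-1$ quadratic integrals and one quartic integral in involution. The dimension is raised by replacing a coordinate with the length of a vector, as in \cite{gram}. For an earlier search for integrable quartic potentials in $\mathbb R^3$ see \cite{dor}, and for further rotation-invariant systems see \cite{ts24}. Porubov and Tsiganov \cite{pt} later found Killing tensors with non-zero torsion for the even quartic potentials attached to symmetric spaces in \cite{fwm}.

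In this note we extend (\ref{old1}) and (\ref{old2}) by degrees of freedom that cannot be removed by rotations.
\begin{itemize}
\item The first family acquires cubic terms. For example,
\begin{equation}\label{VQ}
V_Q=2(2z^2+|u|^2)^2+2(2z^2+|v|^2)^2+|Q^Tu-2zv|^2+|Qv-2zu|^2
\end{equation}
is integrable for vectors $u,v$ of any sizes and \emph{every} real matrix $Q$ (Theorem \ref{t1}). For scalar $u,v$ and $Q=0$ it is (\ref{old1}) with $n=3$, after a rotation. A complex version contains (\ref{old1}) in all dimensions (Proposition \ref{p2}).
\item The second family acquires spinor coordinates. For example, with $z,\psi_j\in\mathbb C$ and real $a_j$ with distinct non-zero squares,
\[
V=\frac{1+\sum_{j=1}^m|\psi_j|^2/a_j^2}{|\eta|^4}+\frac{|2z+\sum_{j=1}^m\psi_j^2/a_j|^2}{|\eta|^6}
\]
is superintegrable, with $m+1$ quartic integrals in its commuting set (Theorem \ref{t2}).
\item All these systems lie outside Haantjes geometry in the strict sense: they admit no orthogonal separation of variables (Theorem \ref{t3}).
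\end{itemize}

The construction combines two known ideas. One is the twisted Gaudin model, see \cite{vy} and references there. The other is the way potentials separable in paraboloidal coordinates enter one corner of a $2\times2$ Lax matrix \cite{eekl}. We replace the entries of that matrix by non-commuting blocks. This creates an obstruction to involution, which we compute. It vanishes in two situations, and these give the two families. The planar member of the first family is the 1:6:8 potential, for which a Lax matrix is known \cite{bef}.

\subsection{Killing and concircular tensors}
We use one further result on separability. It follows from the Kalnins--Miller classification of separable coordinates, see \cite{wr,rmv}. If $H$ separates in orthogonal coordinates on an open subset of $\mathbb R^n$, $n\geq2$, then there is a concircular tensor
\[
\mathcal L=\Lambda+bq^T+qb^T+c\,qq^T,\qquad \Lambda=\Lambda^T,\ b,\ c\ \text{constant},
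\]
which is not a constant multiple of $I$ and for which $K=(\tr\mathcal L)I-\mathcal L$ satisfies $d(KdV)=0$. In terms of the Hessian $V''$, this equation reads
\begin{equation}\label{bd}
[\mathcal L,V'']=3\bigl(\nabla V\,\nu^T-\nu\,\nabla V^T\bigr),\qquad \nu=b+cq .
\end{equation}

For a vector $x$ with momentum $p$ we also use the usual chain
\[
I_i(x)=\sum_{r<s\le i}(x_rp_s-x_sp_r)^2,\qquad i=2,\dots,\dim x .
\]
These functions commute with each other and with $|x|^2$, $x\cdot p$, $|p|^2$. For fixed generic $p$ they are independent functions of $x$.

\section{Lax matrices}
\subsection{Definition}
Let $\Gamma_1,\dots,\Gamma_d$, $d\ge2$, be real symmetric $N\times N$ matrices with $\Gamma_r\Gamma_s+\Gamma_s\Gamma_r=2\delta_{rs}I$. Put $\Gamma_0=I$ and $\tau=N^{-1}\tr$. The span $\mathcal J$ of $\Gamma_0,\dots,\Gamma_d$ is closed under anticommutators and inversion. The matrices
\[
X=\begin{pmatrix}X_0&X_+\\X_-&-X_0^T\end{pmatrix},\qquad X_\pm\in\mathcal J,\quad X_0\in\mathcal J+[\mathcal J,\mathcal J],
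\]
form the Tits--Kantor--Koecher Lie algebra $\mathfrak g$ of $\mathcal J$. It carries the non-degenerate invariant form
\[
\langle X,Y\rangle=\tfrac1{2N}\tr XY=\tau(X_0Y_0)+\tfrac12\tau(X_+Y_-+X_-Y_+).
\]
Let $\Theta$ be an orthogonal matrix that anticommutes with $\Gamma_1,\dots,\Gamma_k$ and commutes with the other $\Gamma_r$. Conjugating each block by $\Theta$ gives an involution $\theta$ of $\mathfrak g$. The words even and odd refer to $\theta$.

The main examples are built from the Pauli matrices. We call them the \emph{$4\times4$ cases}:
\[
\begin{array}{c|c|c|c|c}
\mathbb R^N&\Gamma_1,\dots,\Gamma_d&\mathfrak g&\Theta\psi\ \ (k=1)&\Theta\psi\ \ (k=d)\\\hline
\mathbb R^2&\sigma_3,\sigma_1&sp(4,\mathbb R)&\sigma_1\psi&\sigma_3\sigma_1\psi\\
\mathbb C^2&\sigma_3,\sigma_1,\sigma_2&su(2,2)&\sigma_1\bar\psi&\sigma_3\sigma_1\bar\psi
\end{array}
\]

The coordinates are $z\in\mathbb R^k$, $\eta\in\mathbb R^l$ and $\psi_1,\dots,\psi_m\in\mathbb R^N$, with momenta $p_z=(p_1,\dots,p_k)$, $p_\eta$ and $\pi_j$. Fix $\kappa\in\mathbb R^k$ and real numbers $a_1,\dots,a_m$ with distinct non-zero squares. Write
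\[
Z=\sum_{r=1}^k z_r\Gamma_r,\qquad P=\sum_{r=1}^k p_r\Gamma_r,\qquad \mathsf K=\sum_{r=1}^k\kappa_r\Gamma_r,\qquad \rho=|\eta|^2+\sum_j|\psi_j|^2 .
\]
We treat two cases.
\begin{itemize}
\item[(I)] $k=1$ and $f(\lambda)=\alpha\lambda^4+\omega\lambda^2$. Either $l=0$, or $d=2$ and $e=I+\Gamma_2$.
\item[(II)] $k=d$ and $f(\lambda)=\omega\lambda^2+\gamma\lambda^{-2}+\beta\lambda^{-4}$. Here $l\ge1$ and $e=I$.
\end{itemize}
Define $\mathcal R_0,\mathcal R_j\in\mathfrak g$ by
\[
\mathcal R_0=\begin{pmatrix}(\eta\cdot p_\eta)e&-|\eta|^2e\\|p_\eta|^2e&-(\eta\cdot p_\eta)e\end{pmatrix},\qquad
\langle X,\mathcal R_j\rangle=\pi_j^TX_0\psi_j+\tfrac12\pi_j^TX_+\pi_j-\tfrac12\psi_j^TX_-\psi_j .
\]
The function $\langle X,\mathcal R_j\rangle$ generates the flow $\dot\xi_j=X\xi_j$ of $\xi_j=(\psi_j,\pi_j)$. Hence
\begin{equation}\label{mom}
\{\langle X,\mathcal R_j\rangle,\langle Y,\mathcal R_j\rangle\}=\langle[X,Y],\mathcal R_j\rangle .
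\end{equation}
The same holds for $j=0$ when $X,Y$ are even, because applying $\tau(\,\cdot\,e)$ to each block maps the even subalgebra homomorphically to $sl(2)$. Put
\[
L^0(\lambda)=\begin{pmatrix}-P&\lambda+2Z\\ \frac12\mathsf K&P\end{pmatrix}+\frac{\mathcal R_0}{\lambda}+\frac12\sum_{j=1}^m\left(\frac{\mathcal R_j}{\lambda-a_j}+\frac{\theta\mathcal R_j}{\lambda+a_j}\right).
\]
Its upper right block depends only on the coordinates:
\begin{equation}\label{B}
B=\lambda+2Z-\frac{|\eta|^2e}{\lambda}-\sum_j\frac{\lambda D_j^{\rm ev}+a_jD_j^{\rm odd}}{\lambda^2-a_j^2},\qquad D_j=\sum_{s=0}^d(\psi_j^T\Gamma_s\psi_j)\Gamma_s .
\end{equation}
Let $R=B^{-1}$. Denote by $[fR]$ the polynomial part of $fR$ at infinity, plus, in case (II), its principal part at zero. Likewise, $\Res$ without a subscript means the residue at infinity, plus, in case (II), the residue at zero. The Lax matrix is
\[
L(\lambda)=L^0(\lambda)-\begin{pmatrix}0&0\\ {[fR]}&0\end{pmatrix}=\begin{pmatrix}A&B\\C&-A^T\end{pmatrix}.
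\]
Both $L$ and $L^0$ satisfy $L(-\lambda)=-\theta L(\lambda)$.

\subsection{Involution}
\begin{prop}\label{p1}
In cases {\rm(I)} and {\rm(II)}, $\{\phi(L(\lambda)),\chi(L(\mu))\}=0$ for all invariant polynomials $\phi,\chi$ on $\mathfrak g$.
\end{prop}
\begin{proof}
\emph{Step 1.} Let $\Sigma=\{0,\pm a_j,\infty\}$. Consider rational functions $X(\zeta)$ with values in the complexification of $\mathfrak g$, regular on $\Sigma$, with $X(-\zeta)=\theta X(\zeta)$ and $X=X'/\zeta+X''/\zeta^2+\cdots$ at infinity. Then $X(0)$ is even and $X'$ is odd. Put
\[
\ell_X=\sum_{\Sigma}\Res_\zeta\langle X,L^0\rangle\,d\zeta,\qquad
\delta_X=\sum_{\Sigma}\Res_\zeta\langle X,L-L^0\rangle\,d\zeta=-\tfrac12\Res f\,\tau(X_+R)\,d\zeta .
\]
Explicitly,
\[
\ell_X=\langle X(0),\mathcal R_0\rangle+\sum_j\langle X(a_j),\mathcal R_j\rangle+\tau(X_0'P)-\tau(X_-'Z)-\tfrac14\tau(X_+'\mathsf K)-\tfrac12\tau(X_-'').
\]
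The terms with $Z$ and $P$ contribute $\tau(X_0'Y_-')-\tau(X_-'Y_0')=-\frac12\tau([X',Y']_-)$ to $\{\ell_X,\ell_Y\}$. Together with (\ref{mom}) this gives
\begin{equation}\label{hom}
\{\ell_X,\ell_Y\}=\ell_{[X,Y]} .
\end{equation}

\emph{Step 2.} To $\hat X\in\mathfrak g$ and a point $\lambda\notin\Sigma$ attach the function
\begin{equation}\label{test}
X(\zeta)=\frac12\left(\frac{\hat X}{\lambda-\zeta}+\frac{\theta\hat X}{\lambda+\zeta}\right).
\end{equation}
By the residue theorem, $\ell_X=\langle\hat X,L^0(\lambda)\rangle$ and $\ell_X+\delta_X=\langle\hat X,L(\lambda)\rangle$.

Fix a point of phase space and $\lambda\ne\pm\mu$. Let $X$ and $Y$ be attached to the gradients $\nabla\phi(L(\lambda))$ and $\nabla\chi(L(\mu))$ at that point, with poles at $\pm\lambda$ and $\pm\mu$ respectively. These gradients commute with $L(\lambda)$ and $L(\mu)$. Therefore $\langle[X,Y],L\rangle$ has no poles outside $\Sigma$, and $\ell_{[X,Y]}=-\delta_{[X,Y]}$ at the chosen point. Since $\delta_X$ and $\delta_Y$ depend only on the coordinates, (\ref{hom}) gives
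\begin{equation}\label{br}
\{\phi,\chi\}=-\delta_{[X,Y]}+\{\delta_X,\ell_Y\}-\{\delta_Y,\ell_X\}.
\end{equation}

\emph{Step 3.} Let $U$ be a function (\ref{test}) with poles at $\pm\zeta_0$, attached to a matrix $\hat U$ that has only a lower left block. Then $\ell_U=\frac12\tau(\hat U_-B(\zeta_0))$. As $U$ commutes with $L-L^0$, the function $\langle[U,Y],L^0\rangle=\langle U,[Y,L]\rangle$ is regular at $\pm\mu$. So (\ref{hom}) and the residue theorem give $\{\ell_U,\ell_Y\}=\langle\hat U,[Y(\zeta_0),L^0(\zeta_0)]\rangle$. In other words,
\[
\{B,\ell_Y\}=Y_0B+BY_0^T-AY_+-Y_+A^T,
\]
with all matrices taken at the same $\zeta$. The same formula holds for $X$.

Insert this and $\{R,\ell_Y\}=-R\{B,\ell_Y\}R$ in (\ref{br}). The terms without $A$ cancel, because
\[
[X,Y]_+=X_0Y_++Y_+X_0^T-Y_0X_+-X_+Y_0^T .
\]
What remains is
\begin{equation}\label{obs}
\{\phi,\chi\}=\Res f\,\tau(RA\,\Xi)\,d\zeta,\qquad \Xi=X_+RY_+-Y_+RX_+ .
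\end{equation}

\emph{Step 4.} The matrix $\Xi$ is antisymmetric, so only the antisymmetric part of $RA$ matters.

At infinity $R=\zeta^{-1}I+O(\zeta^{-2})$ and $A=-P+O(\zeta^{-1})$, so this part is $O(\zeta^{-2})$. Also $\Xi=\zeta^{-3}[X_+',Y_+']+O(\zeta^{-4})$. In case (II) the integrand is therefore $O(\zeta^{-3})$. In case (I) both $X_+'$ and $Y_+'$ are multiples of $\Gamma_1$, and the integrand is $O(\zeta^{-2})$. There is no residue at infinity.

At zero, in case (II), $R=-\zeta|\eta|^{-2}I+O(\zeta^2)$ and $A=(\eta\cdot p_\eta)\zeta^{-1}I+A_*+O(\zeta)$. The matrix $A_*$ is odd, hence symmetric since $k=d$. So the antisymmetric part of $RA$ is $O(\zeta^2)$. The even matrices $X_+(0)$ and $Y_+(0)$ are scalar, so $\Xi=O(\zeta^2)$. As $f=O(\zeta^{-4})$, the integrand is regular at zero.
\end{proof}

\subsection{Hamiltonians and integrals}
The blocks of $L^2$ are $S=A^2+BC$, $S^T$, $\Omega=AB-BA^T$ and $\Omega'=CA-A^TC$. We use the two even functions of $\lambda$
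\[
T=\tfrac1{2N}\tr L^2=\tau(S),\qquad \Delta=\tfrac1{2N}\tr L^4-T^2=\tau\bigl((S-T)^2+\Omega\Omega'\bigr).
\]
For a real $4\times4$ matrix $L$ the eigenvalues are $\pm(T\pm\sqrt\Delta)^{1/2}$.

From $-B[fR]=-f+B(fR-[fR])$ we get $T=-f+H+O(\lambda^{-2})$ at infinity, where
\[
H=|p_z|^2+|p_\eta|^2+\sum_j|\pi_j|^2+V,\qquad V=\kappa\cdot z-\Res f\,\tau(R)\,d\lambda .
\]
Expand the inverse of (\ref{B}) in a geometric series. In case (I), with $D=|\eta|^2e+\sum_j D_j^{\rm ev}$, this gives
\begin{equation}\label{VI}
V=\alpha\Bigl(16z^4+12z^2\rho+\tau(D^2)-4z\sum_ja_j\psi_j^T\Gamma_1\psi_j+\sum_ja_j^2|\psi_j|^2\Bigr)+\omega(4z^2+\rho)+\kappa z .
\end{equation}
In case (II), with $w_r=2z_r+\sum_j\psi_j^T\Gamma_r\psi_j/a_j$, it gives
\begin{equation}\label{VII}
V=\beta\left(\frac{1+\sum_j|\psi_j|^2/a_j^2}{|\eta|^4}+\frac{|w|^2}{|\eta|^6}\right)+\frac\gamma{|\eta|^2}+\omega(4|z|^2+\rho)+\kappa\cdot z .
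\end{equation}

We call $\alpha,\beta,\gamma,\omega,\kappa$ the couplings. Multiplying the momenta by $\epsilon$ and the couplings by $\epsilon^2$ replaces $L$ by a conjugate of $\epsilon L$. So every coefficient of $\tr L^i$ has degree at most $i$ in the momenta, and its part of degree $i$ is its value at zero couplings. To prove that integrals are independent, it suffices to do so for their leading parts in the momenta.

In the $4\times4$ cases we attach to each pole $a_j$ the following \emph{pole integrals}. For $\mathbb R^2$ they are the residues of $\tr L^2$ and $\tr L^4$ at $a_j$. For $\mathbb C^2$ we add the residue of $\operatorname{Im}\tr_{\mathbb C}L^3$ and the function $J_j=\operatorname{Im}\psi_j^*\pi_j$. The flow of $J_j$ is a phase rotation of $\xi_j$ and leaves $L$ unchanged.

\begin{lemma}\label{add}
In a $4\times4$ case, let $L_*$ be the value of $L$ at zero couplings and $\xi_j=0$ for all $j>m_0$. Assume that for each $j>m_0$ the matrix $L_*(a_j)$ generically has four distinct eigenvalues. Let $F_1,\dots,F_s$ be integrals whose leading parts have independent restrictions to the same subspace. Then the $F_i$ and the pole integrals with $j>m_0$ are independent.
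\end{lemma}
\begin{proof}
Pass to leading parts, replace $\xi_j$ by $\epsilon\xi_j$ for $j>m_0$, and divide the pole integrals by $\epsilon^2$. As $\epsilon\to0$, the $F_i$ tend to their restrictions. The residue of $\phi(L)$ at $a_j$ tends to $\frac12\langle\nabla\phi(L_*(a_j)),\mathcal R_j\rangle$, which involves no other $\xi_i$ with $i>m_0$.

The limiting Jacobian is thus block triangular. With respect to $\xi_j$, the Hamiltonian fields of the $j$th group span the same real space as $L_*\xi_j,\ L_*^3\xi_j$ for $\mathbb R^2$, and as $i\xi_j,\ L_*\xi_j,\ iL_*^2\xi_j,\ L_*^3\xi_j$ for $\mathbb C^2$. Here $L_*=L_*(a_j)$. These vectors are independent when $\xi_j$ is a cyclic vector of $L_*$.
\end{proof}

\section{The smallest systems}
\subsection{First solution}\label{s31}
Take case (I) with $l=0$, $m=1$, $a_1=a$, and $\psi_1=(x,y)$ in $\mathbb R^2$ or $\mathbb C^2$. Put $\rho_-=|x|^2-|y|^2$. Then (\ref{VI}) becomes
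\begin{equation}\label{V1}
V=\alpha\bigl(16z^4+12z^2\rho+|x|^4+6|x|^2|y|^2+|y|^4-4az\rho_-+a^2\rho\bigr)+\omega(4z^2+\rho)+\kappa z .
\end{equation}
Let $L_\infty$ be the polynomial part of $L$. The coefficient of $\lambda^{-2}$ in $T$ at infinity is
\[
h=2a\langle L_\infty(a),\mathcal R_1\rangle+\langle\mathcal R_1^{\rm ev},\mathcal R_1^{\rm ev}\rangle=-2aH_2-2J_1^2,
\]
where $J_1=0$ in the real case and
\begin{align*}
H_2={}&p_z(x\cdot p_x-y\cdot p_y)-\bigl(z+\tfrac a2\bigr)|p_x|^2+\bigl(z-\tfrac a2\bigr)|p_y|^2\\
&+\tfrac\kappa4\rho_-+\bigl(z\rho_--\tfrac a2\rho\bigr)\bigl(\omega+\alpha(2\rho+4z^2+a^2)\bigr).
\end{align*}
At $a=\omega=\kappa=0$ this is the quadratic integral of \cite{ts21}. Let $G$ be the constant term of $\Delta$ at infinity. It is a polynomial in $a$.

\begin{prop}\label{p2}
The potential (\ref{V1}) with $x\in\mathbb R^{n_1}$ and $y\in\mathbb R^{n_2}$ is integrable for all $n_1,n_2\geq1$ and all values of the parameters. It has $n-1$ quadratic integrals and one quartic integral in involution.
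\end{prop}
The family (\ref{old1}) is the case $n_2=1$, $a=\omega=\kappa=0$.
\begin{proof}
Start from the complex case $n_1=n_2=2$. The functions $H,H_2,G$ commute for $a\neq0$ by Proposition \ref{p1}, and for $a=0$ by continuity. They are invariant under separate phase rotations of $x$ and $y$. Indeed, the common phase fixes $L$, and the relative phase conjugates it by $\exp(t\Gamma_2\Gamma_3)$.

Average $G$ over $O(2)\times O(2)$, which preserves $H$ and $H_2$. The result $\bar G$ commutes with both. It is a polynomial in $z,p_z$ and the six scalar products $|x|^2$, $x\cdot p_x$, $|p_x|^2$, $|y|^2$, $y\cdot p_y$, $|p_y|^2$. These products are algebraically independent for $n_1=n_2=2$, and their Poisson brackets do not depend on $n_1,n_2$. Hence $H,H_2,\bar G$ commute in all dimensions, and they commute with the chains $I_i(x)$, $I_i(y)$.

At zero couplings and $x=y=0$ we have $\Omega=0$ and
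\[
H=p_z^2+|p_x|^2+|p_y|^2,\quad G=\bar G=4|p_x|^2|p_y|^2,\quad H_2=-\bigl(z+\tfrac a2\bigr)|p_x|^2+\bigl(z-\tfrac a2\bigr)|p_y|^2 .
\]
These are independent functions of $z$ and the momenta. The chains are homogeneous and independent as functions of $x,y$. Scaling $x,y$ to zero shows that the whole set is independent.
\end{proof}

\subsection{Second solution}\label{s32}
Take case (II) with $m=0$ and any $k\ge2$. For $\Theta$ one may take a further anticommuting matrix $\Gamma_{k+1}$. The $\beta$-term of (\ref{VII}) is then exactly (\ref{old2}). At zero couplings $C$ is scalar, $\Omega'=0$, and
\begin{equation}\label{base2}
T=H+\frac{(\eta\cdot p_\eta)^2-|\eta|^2|p_\eta|^2}{\lambda^2},\qquad
\Delta=\frac{4\bigl|\,|p_\eta|^2z-(\eta\cdot p_\eta)p_z\bigr|^2}{\lambda^2}.
\end{equation}
For any $m$, let $G_0$ be the coefficient of $\lambda^{-2}$ in $\Delta$ at zero. For $m=0$ and zero couplings, the $n=k+l$ functions $H$, $G_0$, $I_i(z)$, $I_i(\eta)$ are independent. Indeed, $H$ and the two chains are independent and invariant under $z\mapsto z+\epsilon p_z$, while $G_0$ is not invariant.

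\section{$n$-dimensional Euclidean space}
\subsection{First family}
Write $\psi_j=(x_j,y_j)$. In the real case put
\[
u=\Bigl(\frac{x_1+y_1}{\sqrt2},\dots,\frac{x_m+y_m}{\sqrt2},\eta\Bigr)\in\mathbb R^{m+l},\qquad
v=\Bigl(\frac{x_1-y_1}{\sqrt2},\dots,\frac{x_m-y_m}{\sqrt2}\Bigr)\in\mathbb R^m .
\]
Then $\tau(D^2)=2|u|^4+2|v|^4$ and $\psi_j^T\Gamma_1\psi_j=2u_jv_j$. So (\ref{VI}) becomes
\begin{equation}\label{VR}
V=\alpha V_Q+\omega(4z^2+|u|^2+|v|^2)+\kappa z,
\end{equation}
where $Q$ is the $(m+l)\times m$ matrix with diagonal $a_1,\dots,a_m$. In the complex case (\ref{VI}) becomes
\begin{equation}\label{VC}
\begin{split}
V=\alpha\Bigl(&16z^4+12z^2\rho+\rho^2+4\Bigl|\sum_j\bar x_jy_j\Bigr|^2-4z\sum_ja_j(|x_j|^2-|y_j|^2)\\
&+\sum_ja_j^2(|x_j|^2+|y_j|^2)\Bigr)+\omega(4z^2+\rho)+\kappa z .
\end{split}
\end{equation}

\begin{theorem}\label{t1}
Let $m\ge1$.
\begin{enumerate}
\item[(a)] The potential (\ref{VR}) in $\mathbb R^{2m+l+1}$ is integrable for every real matrix $Q$.
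\item[(b)] Suppose that the singular values of $Q$ are distinct and non-zero. Then the commuting set can be chosen to consist of $m+1$ quadratic and $m$ quartic integrals if $l=0$, and of $m+l$ quadratic and $m+1$ quartic integrals if $l\geq1$. If moreover $l\le1$ and $\alpha\ne0$, there are no integrals linear in the momenta.
\item[(c)] The potential (\ref{VC}) in $\mathbb R^{4m+1}$ is integrable, with $m+1$ linear, $m+1$ quadratic, $m-1$ cubic and $m$ quartic integrals in involution.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Commuting sets in (b) and (c).} Orthogonal changes of $u$ and $v$ make $Q$ diagonal. We apply Lemma \ref{add}, with $h$ and $G$ defined by the expansions of $T$ and $\Delta$ at infinity, as in Section \ref{s31}.

For $l=0$ take $m_0=1$ and the integrals $H,h,G$. In the complex case add $J_1$ and $\sum_j\operatorname{Im}(\bar x_jp_{x_j}-\bar y_jp_{y_j})$, the generator of $\exp(t\Gamma_2\Gamma_3)$. Their restrictions are independent by the last paragraph of the proof of Proposition \ref{p2}. At the origin of configuration space, with $p_{y_1}=0$ and $p_{x_1}$ real, the eigenvalues of $L_*^2(\lambda)$ are $p_z^2+\lambda p_{x_1}^2/(\lambda\pm a_1)$. They are generically distinct and non-zero at $\lambda=a_j$, $j>1$.

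For $l\ge1$ take $m_0=0$ and the integrals $H$, $G$, $I_i(\eta)$. At the origin and at zero couplings, $H=p_z^2+|p_\eta|^2$ and $G=|p_\eta|^4$. Scaling the coordinates to zero proves independence. The eigenvalues of $L_*^2$ at the origin are $p_z^2$ and $p_z^2+2|p_\eta|^2$.

In each case the lemma gives $n$ independent integrals of the stated degrees. They commute by Proposition \ref{p1} and the symmetries already noted.

\emph{Linear integrals.} Such an integral gives a Killing field $\mathsf Aq+b$ that preserves $V$. Its linear part preserves the quartic form
\[
V_4=16z^4+12z^2\rho+2|u|^4+2|v|^4 .
\]
On the unit sphere $V_4$ is maximal only on the $z$-axis. So the flow of $\mathsf A$ fixes that axis and preserves $\rho$ and $|u|^4+|v|^4$. Hence $\mathsf A=(\mathsf A_u,\mathsf A_v)\in so(m+l)\oplus so(m)$.

Now compare cubic terms. The polynomial $b\cdot\nabla V_4$ has no monomials $zu_iv_j$. Therefore $b\cdot\nabla V_4=0$, which gives $b=0$, and $\mathsf A_uQ=Q\mathsf A_v$. The antisymmetric matrices $\mathsf A_u$ and $\mathsf A_v$ then commute with $QQ^T$ and $Q^TQ$. These have simple spectra when $l\le1$, so $\mathsf A=0$.

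\emph{Part (a).} We use the standard passage to a limit of commutative algebras, cf.\ \cite{vin}. Choose matrices $Q_\nu\to Q$ as in (b). Let $E_\nu^i$ be the span of the monomials of degree at most $i$ in the $n$ integrals for $Q_\nu$. It has dimension $\binom{n+i}{n}$ and consists of polynomials in $(q,p)$ of degree at most $ci$, with $c$ independent of $\nu$ and $i$.

Grassmannians are compact, so along a subsequence $E_\nu^i\to E^i$ for every $i$. The increasing union of the $E^i$ is Poisson commutative and contains $H$. Fix a monomial order. The elements of $E^i$ have $\binom{n+i}{n}$ different leading exponents. A linear subspace of dimension $n-1$ contains only $O(i^{n-1})$ integer points of size at most $ci$. So some $n$ elements of the union have linearly independent leading exponents. They are algebraically independent, and hence functionally independent.
\end{proof}

One quartic integral of (\ref{VR}) is short enough to check directly. Let $\omega=\kappa=0$ and put
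\begin{align*}
F&=|p_u|^2-|p_v|^2+\alpha\bigl(2|u|^4-2|v|^4+4z^2(|u|^2-|v|^2)+|Q^Tu|^2-|Qv|^2\bigr),\\
E&=p_z(|u|^2-|v|^2)-2z(u\cdot p_u-v\cdot p_v)+p_u^TQv-u^TQp_v .
\end{align*}
Hamilton's equations give $\dot F=16\alpha zE$ and $\dot E=-4zF$. Thus $F^2+4\alpha E^2$ is conserved for every $Q$.

\subsection{Second family}
In case (II) put
\[
M_{rs}=2(z_rp_s-z_sp_r)+\sum_j\psi_j^T\Gamma_r\Gamma_s\pi_j\quad(r\ne s),\qquad M_{rr}=0,\qquad N_i=\sum_{r<s\le i}M_{rs}^2 .
\]
The $M_{rs}$ generate an isometric action of $Spin(k)$. It conjugates $L$, provided that $\kappa$ is rotated as well. The functions $N_2,\dots,N_k$ commute with each other.

Let $g=\eta\cdot p_\eta+\sum_j\psi_j\cdot\pi_j$, and let $C_1$ be the value of $H-|p_z|^2$ at $\omega=\kappa=0$. Define a vector $\mathcal K\in\mathbb R^k$ by
\begin{equation}\label{RL}
\mathcal K_r=\sum_ja_j\pi_j^T\Gamma_r\pi_j-2gp_r+2\sum_sM_{rs}p_s+2C_1z_r+\frac{\beta w_r}{|\eta|^4}.
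\end{equation}
For $m=0$ and $\gamma=0$, its components are $-2$ times the quadratic integrals of (\ref{old2}) given in \cite{ts21}.

\begin{theorem}\label{t2}
The potential (\ref{VII}) is integrable for all values of the couplings in the following cases. The last four columns count the commuting integrals of each degree in the momenta.
\[
\begin{array}{l|c|cccc}
&n&1&2&3&4\\\hline
m=0,\ k\ge2&k+l&0&n-1&0&1\\
k=2,\ \psi_j\in\mathbb R^2&2m+l+2&0&m+l+1&0&m+1\\
k=3,\ \psi_j\in\mathbb C^2&4m+l+3&m&m+l+2&m&m+1
\end{array}
\]
If $\omega=\kappa=0$, then $\mathcal K$ is conserved and $\mathcal K_k$ is independent of this commuting set. In particular, the system is then superintegrable.
\end{theorem}
\begin{proof}
Put $W=\sum_j\sum_{r<s}(\psi_j^T\Gamma_r\Gamma_s\pi_j)\Gamma_r\Gamma_s$ and $\mathsf M=[Z,P]+W=\sum_{r<s}M_{rs}\Gamma_r\Gamma_s$. At infinity,
\begin{gather*}
A=-P+(g+W)\lambda^{-1}+\cdots,\qquad B=\lambda+2Z-\rho\lambda^{-1}+\cdots,\\
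C=-\omega\lambda+2\omega Z+\tfrac12\mathsf K+C_1\lambda^{-1}+C_2\lambda^{-2}+\cdots,
\end{gather*}
where $C_2=\sum_r\bigl(\sum_ja_j\pi_j^T\Gamma_r\pi_j+\beta w_r|\eta|^{-4}\bigr)\Gamma_r$. Consequently,
\begin{gather*}
\Omega=2\mathsf M+O(\lambda^{-1}),\qquad \Omega'=-2\omega\mathsf M-\tfrac12[\mathsf K,P]+O(\lambda^{-1}),\\
S-T=\tfrac\lambda2\mathsf K+\tfrac12[Z,\mathsf K]+(C_2+2C_1Z-2gP-PW-WP+S')\lambda^{-1}+O(\lambda^{-2}).
\end{gather*}
Here $S'$ does not depend on the momenta and is linear in $(\omega,\kappa)$. Since $PW+WP$ is antisymmetric, the constant term of $\Delta$ at infinity is
\begin{equation}\label{Ginf}
G=4\omega N_k+\kappa\cdot\mathcal K+U(q),
\end{equation}
where $U$ is a quadratic form in $(\omega,\kappa)$.

We also need the fact that $\{\mathcal K_k,N_k\}\neq0$, already for $m=0$ and zero couplings. This bracket is a non-zero multiple of the $k$th component of $M\mathcal K$. For $m=0$, $\mathcal K$ is generically a non-zero vector in the plane spanned by $z$ and $p_z$, and $M$ is invertible on that plane. So $M\mathcal K\not\equiv0$, and by rotational covariance none of its components vanishes identically.

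If $\kappa=0$, take the commuting integrals $H$, $G_0$, $I_i(\eta)$, $N_2,\dots,N_k$. For $m=0$ their leading parts are independent by Section \ref{s32}.

If $\kappa\ne0$, rotate $\kappa$ to the $k$th axis and replace $N_k$ by $G$. The set is again commutative. By (\ref{Ginf}), the leading part of $G$ at $m=0$ does not commute with $N_k$, whereas the other leading parts do. So it is independent of them.

This proves the first row of the table. The other two follow from Lemma \ref{add} with $m_0=0$. To check its hypothesis, take $z,p_z$ in the plane of $\sigma_3,\sigma_1$, so that $L_*$ is real. By (\ref{base2}), generically $\Delta(a_j)\ne0$ and $T(a_j)^2\ne\Delta(a_j)$. Hence $L_*(a_j)$ has four distinct eigenvalues.

Finally, let $\omega=0$. The terms of first order in $\kappa$ in $\{G,H\}=0$ show that $\mathcal K$ is conserved at $\kappa=0$. The integral $\mathcal K_k$ does not commute with $N_k$, so it is independent of the commuting set.
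\end{proof}

\subsection{Absence of orthogonal separation}
\begin{theorem}\label{t3}
Let $V$ be the potential (\ref{VI}) or (\ref{VR}) with $\alpha\ne0$ and $n\ge2$, the potential of Proposition \ref{p2} with $\alpha\neq0$, or the potential (\ref{VII}) with $\beta\ne0$. Then $H$ does not separate in orthogonal coordinates on any open set. Hence every Killing tensor with simple eigenvalues that satisfies $d(KdV)=0$ has non-zero Haantjes torsion.
\end{theorem}
\begin{proof}
Since $V$ is rational, a local solution of (\ref{bd}) is global. We show that every solution $\mathcal L$ is a constant multiple of $I$. If $\nabla V$ is tangent to a linear subspace, then $V''$ preserves that subspace at its points. Equation (\ref{bd}) then restricts to it, with $\mathcal L$ replaced by its compression.

\emph{Quartic potentials.} The highest non-zero homogeneous part of $\mathcal L$ solves (\ref{bd}) for the quartic part $\alpha V_4$ of $V$.

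Consider the plane spanned by the $z$-axis and one of the following directions: a vector $\eta$; an eigenvector $\psi_j$ of $\Gamma_2$; or, in Proposition \ref{p2}, a vector $(x,y)$ with $|x|=|y|$. Such planes span $\mathbb R^n$. On each of them $\nabla V_4$ is tangent, and $V_4=16z^4+12z^2t^2+2t^4$ in orthonormal coordinates $t,z$. The $(t,z)$ entry of (\ref{bd}) gives
\[
c\,(96zt^3+240z^3t)=0,\qquad\text{and then}\qquad b_t(168zt^2+360z^3)-24b_zt^3=0 .
\]
So $c=0$ and $b=0$, and $\Lambda$ commutes with $V_4''$ everywhere.

On the $z$-axis $V_4''=z^2\operatorname{diag}(192,24,\dots,24)$, so the unit vector $e_z$ is an eigenvector of $\Lambda$. Subtracting a multiple of $I$, we may assume $\Lambda e_z=0$. Then $\Lambda$ annihilates all vectors $V_4''e_z=\nabla(64z^3+24z\rho)$. These span $\mathbb R^n$, so $\Lambda=0$.

\emph{Singular potentials.} Restrict $\eta$ to a line with coordinate $t$, and write $\mathbf y=(z,\psi)$ and $\Phi=|w|^2$. Then $V=\beta\Phi t^{-6}+O(t^{-4})$. Consider the $(t,\mathbf y)$ entries of (\ref{bd}). The terms of order $t^{-8}$ give $\Lambda_{t\mathbf y}=0$ and $b_t=0$. After normalising $\Lambda_{tt}=0$, the terms of order $t^{-7}$ give
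\begin{equation}\label{last}
\mathcal L_{\mathbf{yy}}\nabla\Phi=4\Phi\,(b+c\mathbf y).
\end{equation}
At $\psi=0$ this reads $\Lambda z+(b\cdot z)z=|z|^2(b+cz)$ for all $z\in\mathbb R^k$. Thus $c=0$ and $b$ is parallel to every $z$. Since $k\ge2$, we get $b=0$.

Now (\ref{last}) says $\Lambda\nabla\Phi=0$. The vectors $\nabla\Phi=4\bigl(w,\ a_j^{-1}\sum_rw_r\Gamma_r\psi_j\bigr)$ span the $\mathbf y$-space, because $w$ and the $\psi_j$ vary independently. So the compression of $\mathcal L$ is a constant multiple of $I$ for every choice of the line. The same is therefore true of $\mathcal L$.

The last assertion follows from Benenti's criterion.
\end{proof}

For example, in the real case with $l=0$, the Killing tensor of $T(\lambda)$ has eigenvalues $1$ and $(\lambda^2\pm2a_jz)/(\lambda^2-a_j^2)$ on the $z$-axis. They are generically simple, so its Haantjes torsion is non-zero.

\section{Conclusion}
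The two families of \cite{ts21} come from the same Lax matrix. They correspond to two ways in which the residue (\ref{obs}) vanishes. In the first, the odd part of $\mathcal J$ is one-dimensional and $f$ may have a fourth-order pole at infinity. In the second, the even part is one-dimensional and $f$ may have a fourth-order pole at zero. The original potentials use at most one pair of poles $\pm a_j$. Each further pair adds a parameter and a quartic integral.

Proposition \ref{p1} and Theorem \ref{t3} hold for Clifford systems of any size. For $m\geq1$, completeness of the integrals is proved here only in the $4\times4$ cases, and it remains open for larger Clifford systems. The problem posed in \cite{ts21}, of recognising such systems from a coordinate-free condition on the Haantjes tensor, is also not solved here.

\end{document}
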